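\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\CC{\mathcal{C}}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{A short proof of generic convergence for differentially\\
positive systems on a globally orderable manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A flow is strongly differentially positive if its tangent maps send a cone field into
its interior. Niu and Wang proved that, on a globally orderable manifold and under
several further hypotheses, an open dense set of points converge to equilibria under
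such a flow, provided that orbits are precompact. We give a short proof based on two
elementary estimates and Fubini's theorem. It uses no theory of limit sets, no closing
lemma and no Perron-Frobenius vector field. It also shows that the further hypotheses
can be dropped, and that the open dense set has full measure.
\end{abstract}

\section{Introduction}

Differential positivity is the counterpart of monotonicity for flows on a manifold $M$.
Each tangent space $T_xM$ carries a closed convex cone $C_M(x)$, and the linearized flow
is required to map cones into cones. Curves tangent to the cones are called conal
curves, and one writes $x\leq_M y$ if such a curve leads from $x$ to $y$. In a
space-time, these are the causal curves and the causal relation \cite{HE}.

Forni and Sepulchre \cite[p.353]{FS} conjectured that almost every orbit of such a
system approaches an equilibrium, a limit cycle, or a set of equilibria and connecting
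arcs. Niu and Wang \cite{NW} took up this problem under the hypothesis

\begin{enumerate}
\item[{\bf (H1)}] The cone field is continuous and solid, and $M$ is globally orderable.
\end{enumerate}

\noindent Since (H1) forbids closed conal curves, they formulated the following reduced
version.

\vskip 2mm
\noindent{\bf Conjecture A}. {\it Almost every orbit converges to an equilibrium.}
\vskip 2mm

Their main theorem \cite[Theorem 3.1]{NW} says that, for a strongly differentially
positive flow with precompact orbits, the set $\CC$ of convergent points has dense
interior. Besides (H1), it assumes a smooth section of the cone field, a compactness
condition (P) on the limit sets of monotone sequences, and

\begin{enumerate}
\item[{\bf (H2)}] quasi-closedness of the order $\leq_M$;
\item[{\bf (H3)}] invariance of the cone field and of the metric under a continuous
family of isomorphisms $\Gamma(x,y):T_xM\to T_yM$.
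\end{enumerate}

The purpose of this paper is to give a simpler proof. It needs only (H1), and it yields
a stronger conclusion.

\begin{thm}\label{main}
Under {\rm (H1)}, the convergent points of a strongly differentially positive flow with
precompact forward orbits contain an open dense set of full measure.
\end{thm}

The proof in \cite{NW} adapts to manifolds the theory of monotone systems due to Hirsch
\cite{H85,H88}, Pol\'a\v{c}ik \cite{P}, and Smith and Thieme \cite{ST}. It passes through
a convergence criterion, the non-ordering of limit sets, a limit set dichotomy obtained
from the closing lemma, a sharper dichotomy obtained from the Perron-Frobenius vector
field, and a trichotomy for monotone sequences. Building on these dichotomies, Niu, Wang
and Zhang \cite{NWZ} showed that $\CC$ has full measure, under (H1)-(H3) and a uniform
contraction assumption. None of these steps is needed below.

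We work with the velocity vector instead. If the velocity of an orbit ever lies in
$C_M\cup(-C_M)$, then the rest of the orbit is a conal curve, up to orientation. Conal
curves have bounded length in a compact set, so the orbit converges. Otherwise, the
velocity is exponentially small compared with any cone vector carried along the orbit.
The same length bound shows that such cone vectors stay bounded on average over the
initial point. Hence almost every orbit has finite length. Finally, repeating the
comparison near the limit of such an orbit shows that all nearby orbits converge too.

The closest earlier argument is that of Forni \cite[Theorem 4]{F}, which extends
\cite[Corollary 5]{FS} to compact invariant regions that conal curves must leave. The
division into two cases according to the velocity is taken from there, and so is the
idea of playing the growth of cone vectors against the length of conal curves. That
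argument treats orbits whose speed does not tend to zero, one basin of attraction at a
time, and it does not address the interior of $\CC$. What we add is the use of an
exponential rate together with the integral estimate \eqref{average}, which handles all
orbits at once, and the openness in Proposition \ref{criterion}.

Our two estimates are of classical type, and we prove both. The length bound is the
non-imprisonment property of strongly causal space-times (see \cite[Section 6.4]{HE} and
\cite[Corollary 3.10]{Mo}), with its usual proof. The comparison is a form of exponential
separation, which goes back to Birkhoff \cite{B} and Ruelle \cite{R}. Exponential
separation was applied to generic dynamics in linear spaces by Pol\'a\v{c}ik and
Tere\v{s}\v{c}\'ak \cite{PT}, and for cones of higher rank in \cite{FWW,WYZ}.

Section 2 fixes the notation and states the two estimates. Section 3 deduces Theorem
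\ref{main} from them, and Section 4 proves them. The Appendix, which the proof does not
use, shows that global orderability can be weakened to antisymmetry of the order.

\section{Notations and preliminary results}

Let $M$ be a connected smooth Riemannian manifold of dimension $n\geq1$, with norm
$\abs{\cdot}$ on the tangent spaces and distance $d$. A \textit{cone field} is a family
of closed convex cones $C_M(x)\subset T_xM$ with $C_M(x)\cap(-C_M(x))=\{0\}$. It is
\textit{solid} if all these cones have nonempty interior. We abbreviate
$C_M(x)\cup(-C_M(x))$ to $\pm C_M(x)$.

As in \cite{L,NW}, the cone field is \textit{continuous} if it has the following two
properties in a chart around each point $x$.
\begin{itemize}
\item \textit{Upper semicontinuity}: if $C'$ is a closed convex cone with
$C_M(x)\setminus\{0\}\subset\Int C'$, then $C_M(y)\subset C'$ for all $y$ near $x$.
\item \textit{Lower semicontinuity}: an open set that meets $C_M(x)$ also meets $C_M(y)$
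for all $y$ near $x$.
\end{itemize}

\begin{prop}\label{topology}
For a continuous cone field, $\bigcup_xC_M(x)$ is closed in $TM$, and
$\bigcup_x\Int C_M(x)$ is open in $TM$.
\end{prop}
\begin{proof}
Work in a chart. If $v\notin C_M(x)$, thicken a compact base of $C_M(x)$ slightly. This
gives a closed convex cone $C'$ with $C_M(x)\setminus\{0\}\subset\Int C'$ and
$v\notin C'$. The complement of $C'$ is a neighborhood of $v$ that misses $C_M(y)$ for
all $y$ near $x$.

If $v\in\Int C_M(x)$, then $v$ is interior to an $n$-simplex with vertices in $C_M(x)$.
For $y$ near $x$, the cone $C_M(y)$ contains points close to these vertices. By
convexity, it contains a fixed neighborhood of $v$.
\end{proof}

A \textit{conal curve} is a continuous, piecewise smooth map $\gamma:[s_0,s_1]\to M$
with $\gamma'(s)\in C_M(\gamma(s))$ on each smooth piece. The relation $x\leq_My$ means
that some conal curve runs from $x$ to $y$. A set $U$ is \textit{order convex} if
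$x\leq_My\leq_Mz$ and $x,z\in U$ imply $y\in U$.

\begin{defn}[\cite{L,NW}]\label{orderable}
$M$ is \textit{globally orderable} if $\leq_M$ is antisymmetric and every point has
arbitrarily small order convex neighborhoods.
\end{defn}

Let $f$ be a smooth vector field on $M$ with flow $\varphi_t$. As in \cite{NW}, it is a
standing assumption that every forward orbit exists for all $t\geq0$ and has compact
closure. We denote by $\CC$ the set of \textit{convergent points}, that is, of those $x$
for which $\varphi_t(x)$ has a limit as $t\to\infty$. The limit is necessarily an
equilibrium.

\begin{defn}
The flow is \textit{strongly differentially positive} (SDP) if $d\varphi_t(x)$ maps
$C_M(x)\setminus\{0\}$ into $\Int C_M(\varphi_t(x))$ for all $x\in M$ and $t>0$.
\end{defn}

In particular, an SDP flow takes conal curves to conal curves in forward time. Here are
the two estimates on which the paper rests. They are proved in Section 4.

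\begin{lem}\label{estimates}
Assume {\rm (H1)}, let the flow be SDP, and let $K\subset M$ be compact.
\begin{enumerate}[{\rm (a)}]
\item There is $L>0$ such that $\int_{\gamma^{-1}(K)}\abs{\gamma'(s)}\,ds\leq L$ for
every conal curve $\gamma$ in $M$.
\item There are $c>0$ and $\theta\in(0,1)$ with the following property. Let
$v\in C_M(x)$ be a unit vector, and let $w\in T_xM$ satisfy
$d\varphi_t(x)w\notin\pm C_M(\varphi_t(x))$ for all $t\geq0$. If $m\geq1$ is an integer
and $x,\varphi_1(x),\dots,\varphi_m(x)\in K$, then
\[
\abs{d\varphi_m(x)w}\leq c\,\theta^m\,\abs{d\varphi_m(x)v}\,\abs{w}.
\]
\end{enumerate}
\end{lem}

\section{Proof of Theorem \ref{main}}

We restate Theorem \ref{main} in the notation of Section 2.

\begin{thm}[Generic Convergence]\label{detailed}
Assume {\rm (H1)} and let the flow be SDP. Then $M\setminus\Int\CC$ has measure zero. In
particular, $\Int\CC$ is dense in $M$.
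\end{thm}

We start with two sufficient conditions for convergence. Both rely on the identity
\begin{equation}\label{velocity}
f(\varphi_t(x))=d\varphi_t(x)f(x),
\end{equation}
and on the fact that a precompact forward orbit of finite length converges.

First, consider the forward invariant set
\[
S=\{x\in M: f(\varphi_t(x))\notin\pm C_M(\varphi_t(x))\text{ for all }t\geq0\}.
\]
If $x\notin S$, then by \eqref{velocity} the velocity of its orbit eventually stays in
$C_M$ or in $-C_M$. All later arcs of the orbit are conal curves, up to orientation, and
Lemma \ref{estimates}(a) bounds their lengths. Thus
\begin{equation}\label{first}
M\setminus S\subset\CC.
\end{equation}
For $x\in S$, on the other hand, Lemma \ref{estimates}(b) applies with $w=f(x)$.

Second, for a compact set $K$ and an integer $N\geq1$, let
$b=N\max\{\norm{d\varphi_t(y)}:y\in K,\ 0\leq t\leq N\}$. By \eqref{velocity},
\begin{equation}\label{step}
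d(y,\varphi_N(y))\leq\int_0^N\abs{f(\varphi_t(y))}\,dt\leq b\abs{f(y)}
\qquad\text{for }y\in K.
\end{equation}
Taking for $K$ the closure of the forward orbit of $x$, we see that
\begin{equation}\label{second}
\sum_{k\geq0}\abs{f(\varphi_{kN}(x))}<\infty\quad\Longrightarrow\quad x\in\CC.
\end{equation}

\begin{prop}\label{criterion}
If $\abs{d\varphi_k(x)v}=O(k^2)$ as the integer $k\to\infty$, for some
$v\in C_M(x)\setminus\{0\}$, then $x\in\Int\CC$.
\end{prop}
\begin{proof}
Write $v_k=d\varphi_k(x)v$; these are nonzero cone vectors. If $x\notin S$, then
$x\in\CC$ by \eqref{first}. If $x\in S$, apply Lemma \ref{estimates}(b) on the closure of
its forward orbit. It shows that $\abs{f(\varphi_k(x))}$ decays exponentially, so
$x\in\CC$ by \eqref{second}. In both cases $\varphi_t(x)$ tends to an equilibrium $e$. It
suffices to find an open set $W$ with $e\in W\subset\CC$, because then
$\varphi_t^{-1}(W)\subset\CC$ is a neighborhood of $x$ for large $t$.

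Let $K$ be a compact neighborhood of $e$, and let $c,\theta$ be its constants in Lemma
\ref{estimates}(b). Fix an integer $N\geq1$ with $c\theta^N\leq1/4$. Since $\abs{v_k}$
grows at most polynomially,
\[
\liminf_{k\to\infty}\ \abs{v_{(k+1)N}}/\abs{v_{kN}}\leq1.
\]
Hence, by Proposition \ref{topology}, a subsequence of $v_{kN}/\abs{v_{kN}}$ converges to
a unit vector $u\in C_M(e)$ with $\abs{d\varphi_N(e)u}\leq1$. By lower semicontinuity,
there is $r>0$ such that, whenever $d(y,e)<r$, some unit vector $u_y\in C_M(y)$ satisfies
$\abs{d\varphi_N(y)u_y}\leq2$. As $e$ is an equilibrium, we may shrink $r$ so that also
$y,\varphi_1(y),\dots,\varphi_N(y)\in K$ for these $y$. Lemma \ref{estimates}(b) now gives
\begin{equation}\label{half}
\abs{f(\varphi_N(y))}\leq\tfrac12\abs{f(y)}\qquad\text{if }y\in S\text{ and }d(y,e)<r.
\end{equation}

With $b$ as in \eqref{step}, put
\[
V(y)=d(y,e)+2b\abs{f(y)},\qquad W=\{y\in M:V(y)<r\}.
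\]
The set $W$ is open and contains $e$. For $y\in W\cap S$, \eqref{step} and \eqref{half}
yield
\[
V(\varphi_N(y))\leq d(y,e)+b\abs{f(y)}+b\abs{f(y)}=V(y).
\]
So $\varphi_N$ maps $W\cap S$ into itself, and \eqref{half} can be iterated there. By
\eqref{second}, $W\cap S\subset\CC$. Together with \eqref{first}, this gives
$W\subset\CC$.
\end{proof}

It remains to see that almost every point satisfies the hypothesis of this proposition.

\begin{proof}[Proof of Theorem \ref{detailed}]
The cones are solid. So, by Proposition \ref{topology}, every point lies in a coordinate
cube $Q\cong(0,1)^n$ on which $X=\partial/\partial x_1$ takes values in the cone field.
For a compact set $K\subset M$, let
\[
Q_K=\{x\in Q:\varphi_t(x)\in K\text{ for all }t\geq0\},
\]
a closed subset of $Q$. The map $\varphi_k$ takes each segment of $Q$ in the direction
$X$ to a conal curve with tangent vector $d\varphi_k(x)X(x)$, and it takes $Q_K$ into $K$.
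Apply Lemma \ref{estimates}(a) to these curves and integrate over $x_2,\dots,x_n$. We get
\begin{equation}\label{average}
\int_{Q_K}\abs{d\varphi_k(x)X(x)}\,dx\leq L\qquad\text{for all }k\geq1.
\end{equation}
Therefore $\sum_{k\geq1}k^{-2}\abs{d\varphi_k(x)X(x)}$ is integrable over $Q_K$, and so it
is finite almost everywhere on $Q_K$. By Proposition \ref{criterion}, almost every point
of $Q_K$ belongs to $\Int\CC$.

Let $Q$ run through a countable cover of $M$, and $K$ through a countable exhaustion of
$M$ by compact sets. Since forward orbits are precompact, the sets $Q_K$ cover $M$. Thus
$M\setminus\Int\CC$ has measure zero, and in particular it has empty interior.
\end{proof}

\section{Proof of Lemma \ref{estimates}}

\begin{proof}[Proof of Lemma \ref{estimates}{\rm (a)}]
Let $p\in K$. The closed convex cone $C_M(p)$ contains no line, so some linear functional
is positive on $C_M(p)\setminus\{0\}$. Hence there is a smooth function $h$ near $p$ with
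$h(p)=0$ and $dh(v)>1$ for all unit vectors $v\in C_M(p)$. By Proposition \ref{topology},
on a small enough neighborhood $U$ of $p$ we have
\[
\abs{h(y)}\leq1\quad\text{and}\quad dh(v)\geq\abs{v}\qquad
\text{for }y\in U,\ v\in C_M(y).
\]
By (H1), we may take $U$ order convex. Then $\gamma^{-1}(U)$ is an interval for every
conal curve $\gamma$, and so
\[
\int_{\gamma^{-1}(U)}\abs{\gamma'}\,ds\leq\int_{\gamma^{-1}(U)}(h\circ\gamma)'\,ds\leq2.
\]
Cover $K$ by finitely many such neighborhoods, and let $L$ be twice their number.
\end{proof}

\begin{proof}[Proof of Lemma \ref{estimates}{\rm (b)}]
There is $\delta>0$ such that, for all $y\in K$, $u\in C_M(y)$ and $z\in T_yM$,
\begin{equation}\label{margin}
\abs{z-u}\leq\delta\max\{\abs{u},\abs{z}\}\quad\Longrightarrow\quad
d\varphi_1(y)z\in C_M(\varphi_1(y)).
\end{equation}
If not, take counterexamples $(y_j,u_j,z_j)$ for $\delta=1/j$, scaled so that the maximum
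is $1$. Along a subsequence, $u_j$ and $z_j$ tend to the same unit vector, which lies in
the cone field by Proposition \ref{topology}. By SDP, its image under $d\varphi_1$ lies in
the open set $\bigcup_x\Int C_M(x)$. Then so does $d\varphi_1(y_j)z_j$ for some $j$, a
contradiction.

By scaling, we may assume that $\abs{w}=\delta$. Put $\lambda=1+\delta^2$ and, for
$k\geq1$,
\[
v_k=d\varphi_k(x)v,\qquad w_k=\lambda^{k-1}d\varphi_k(x)w,\qquad u_k=v_k+w_k.
\]
Each $v_k$ lies in the cone field, whereas $d\varphi_1$ sends neither $w_k$ nor $-w_k$
into it.

We claim that $u_k\in C_M(\varphi_k(x))$ for $1\leq k\leq m$. For $k=1$, use
\eqref{margin} with $(u,z)=(v,v+w)$. Suppose the claim holds for some $k<m$. The
conclusion of \eqref{margin} fails for $(u,z)=(v_k,-w_k)$, and hence
$\abs{u_k}>\delta\abs{w_k}$. Therefore \eqref{margin} applies to
$(u,z)=(u_k,u_k+\delta^2w_k)$. Here $z=v_k+\lambda w_k$, whose image under $d\varphi_1$ is
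$u_{k+1}$. This proves the claim.

Finally, the conclusion of \eqref{margin} fails for $(u,z)=(u_m,w_m)$, and hence
$\abs{v_m}>\delta\abs{w_m}$. As $\abs{w}=\delta$, this is the required inequality with
$c=\lambda\delta^{-2}$ and $\theta=\lambda^{-1}$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Antisymmetric conal orders}

In the presence of an SDP flow, the second requirement in Definition \ref{orderable}
follows from the first. Consequently, Theorem \ref{detailed} holds for every continuous
solid cone field without nonconstant closed conal curves. The argument is modeled on the
classical fact that stable causality implies strong causality (see \cite{HE,Mi}).

\begin{prop}
Let the cone field be continuous and solid, and let the flow be SDP. If $\leq_M$ is
antisymmetric, then $M$ is globally orderable.
\end{prop}
\begin{proof}
Take a chart centered at a point $p$, with Euclidean norm $\norm{\cdot}$ and closed balls
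$B_r$ about $p$. By Proposition \ref{topology} and SDP, the set
\[
G=\{(y,z):d\varphi_1(y)z\in\Int C_M(\varphi_1(y))\}
\]
is open and contains $\{p\}\times(C_M(p)\setminus\{0\})$. It is also invariant under
positive scaling of $z$. Thicken $C_M(p)$ to a closed convex cone $C'$ with
$C_M(p)\setminus\{0\}\subset\Int C'$ and $\{p\}\times(C'\setminus\{0\})\subset G$. By
upper semicontinuity and compactness, there is $\epsilon\in(0,1)$ such that, for all small
$r>0$ and all $y\in B_r$,
\begin{enumerate}[(i)]
\item $C_M(y)\subset C'$;
\item $(y,z)\in G$ whenever $\norm{z-u}\leq\epsilon\norm{u}$ for some
$u\in C'\setminus\{0\}$.
\end{enumerate}
The set $U=\{y:a\leq_My\leq_Ma'\text{ for some }a,a'\in B_{\epsilon r/4}\}$ is an order
convex neighborhood of $p$. We show that $U\subset B_r$.

Otherwise, a conal curve from some $a\in B_{\epsilon r/4}$ to some
$a'\in B_{\epsilon r/4}$ meets $\partial B_r$, first at a point $q$. By (i), $q-a\in C'$.
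Moreover, $\norm{q-a}\geq r/2$ and $\norm{a-a'}\leq\epsilon r/2$. So (ii) applies to
$z=q-a'$, and $\varphi_1$ maps the segment from $a'$ to $q$ onto a conal curve. Thus
$\varphi_1(a')\leq_M\varphi_1(q)$. But $q\leq_Ma'$ gives
$\varphi_1(q)\leq_M\varphi_1(a')$. By antisymmetry and the injectivity of $\varphi_1$, we
get $q=a'$, which is impossible.
\end{proof}

\end{document}
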